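\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{The hardness of computing Hurwitz distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is NP-complete to decide whether two minimal factorizations of an $n$-cycle into transpositions are joined by at most a given number of Hurwitz moves. Adin and Roichman computed the distance from one distinguished factorization as an inversion number. For arbitrary pairs the distance is NP-hard even to approximate with additive error $n^{2-\varepsilon}$, although it is always less than $n^{2}$.
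\end{abstract}

\maketitle

\section{Introduction and background}

A Hurwitz move rewrites a product of transpositions without changing its value. Such moves go back to Hurwitz's 1891 work \cite{Hurwitz} on branched covers of the sphere. A \emph{minimal factorization} of the cycle $(1\,2\,\cdots\,n)$ is a sequence $(t_1,\dots,t_{n-1})$ of transpositions with this product. A \emph{Hurwitz move} replaces two consecutive terms $(t,u)$ by $(tut,t)$ or by $(u,utu)$. The \emph{Hurwitz graph} $H_n$ has the $n^{n-2}$ minimal factorizations as its vertices and the moves as its edges. We write $d$ for its distance function. The following theorem collects the known facts about $d$ that are relevant here. The notation in its last part is defined below.

\begin{thm}[Adin and Roichman; Heller and Schwer]\label{thm:old}
The following hold in the Hurwitz graph $H_n$.
\begin{enumerate}
\item The graph is connected and has radius $\binom{n-1}{2}$.
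\item The distance from $\big((1\,2),(2\,3),\dots,(n-1\ n)\big)$ to any other vertex is the inversion number of an explicit permutation.
\item Any two vertices satisfy $d(\bx,\by)\geq\inv(\bx,\by)$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are from \cite{AR}, and the center of $H_n$ is studied further in \cite{KR}. Part (3) comes from the embedding of noncrossing partitions in a spherical building due to Brady and McCammond \cite{BM}. Heller and Schwer \cite{HS} used such embeddings to bound the radius of Hurwitz graphs in all finite types.

We now describe $H_n$ in terms of lattices. A partition of $[n]$ is \emph{noncrossing} if there are no $a<b<a'<b'$ with $a,a'$ in one block and $b,b'$ in another. Ordered by refinement, these partitions form a graded lattice $\NC(n)$ \cite{Kreweras}. The rank $r(z)$ is $n$ minus the number of blocks of $z$. Taking the cycles of the partial products $t_1\cdots t_k$ identifies minimal factorizations with maximal chains of $\NC(n)$. Two chains are then adjacent in $H_n$ exactly when they differ in one element; see \cite{AR}.

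To a partition $z$ we associate the subspace
\[
V_z=\operatorname{span}\{e_i-e_j : i,j\text{ lie in the same block of }z\}\subseteq\mathbb{R}^n,
\]
which has dimension $r(z)$. A maximal chain thus gives a complete flag. The relative position of two flags is a permutation, and $\inv(\bx,\by)$ denotes its number of inversions. This number is easily computed by linear algebra.

Theorem~\ref{thm:old} might suggest that $d$ is also easy to compute. So might the lattice of all partitions of $[n]$. Its maximal chains are ranked phylogenetic trees, and Collienne and Gavryushkin \cite{CG} compute the corresponding distance in polynomial time. To our knowledge, the complexity of distance in $H_n$ has remained undetermined. In this paper we determine it.

\begin{thm}\label{thm:main}
It is NP-complete to decide, given $n$, vertices $\bx,\by$ of $H_n$ and an integer $K$, whether $d(\bx,\by)\leq K$.
\end{thm}

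We will deduce Theorem~\ref{thm:main} from a stronger statement. It says that one cannot efficiently tell whether the bound in Theorem~\ref{thm:old}~(3) is exact or very far from exact.

\begin{thm}\label{thm:gap}
Fix $0<\varepsilon\leq1$. It is NP-hard to distinguish the pairs of vertices of $H_n$ with $d(\bx,\by)=\inv(\bx,\by)$ from those with
\[
d(\bx,\by)\geq\inv(\bx,\by)+n^{2-\varepsilon}.
\]
\end{thm}

In particular, unless $\mathrm{P}=\mathrm{NP}$, there is no $\varepsilon>0$ for which $d$ can be approximated in polynomial time with additive error $n^{2-\varepsilon}$. The exponent $2$ is best possible, since $d<n^2$ by Theorem~\ref{thm:old}~(1).

Hurwitz moves also act on the shortest factorizations of a Coxeter element into reflections, in any finite Coxeter group. We will show:

\begin{cor}\label{cor:BD}
Computing distance is NP-hard in the Hurwitz graphs of type $B_n$, and also in those of type $D_n$.
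\end{cor}

\begin{rem}
Several related distance problems have recently been proved NP-hard. Dorfer \cite{Dorfer} treats flips of triangulations of a convex polygon. Bjerkevik, Dorfer, Kleist, Ueckerdt and Vogtenhuber \cite{BDKUV} treat flips and rotations of noncrossing spanning trees. Marc \cite{Marc} treats braid moves between reduced words, that is, between wiring diagrams. Wiring diagrams also appear in our proof, but as paths of the graph rather than as its vertices. We do not use any of these results.
\end{rem}

The source of the difficulty is already visible in $\NC(4)$. Omitting singleton blocks from the notation, we have
\begin{equation}\label{eq:failures}
12|34\,\wedge\,14|23=\hat0\qquad\text{and}\qquad 13\,\vee\,24=\hat1 .
\end{equation}
The first meet is smaller than the intersection of the corresponding subspaces, and the second join is larger than their sum. Such failures of modularity also figure in the work of Haettel, Kielak and Schwer \cite{HKS} on the curvature of $\NC(n)$. We will use the first to force a wire to pass above the crossing of two others, and the second to force it to pass below.

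\subsection*{Organization}
Section~\ref{sec:prelim} contains two lemmas on galleries. The second uses a chain of rank modular elements to retract $\NC(n)$ onto a product of smaller lattices. In Section~\ref{sec:wiring} we encode satisfiability by constraints on a wiring diagram. In Section~\ref{sec:reduction} we simulate these constraints in a product of copies of $\NC(2)$ and $\NC(4)$, which proves Theorems~\ref{thm:main} and~\ref{thm:gap}. Corollary~\ref{cor:BD} is proved in Section~\ref{sec:types}, and Section~\ref{sec:questions} poses two questions on approximation.

\section{Preliminaries}\label{sec:prelim}

In this section, we record two ways of bounding distance from below. A \emph{gallery} in a graded lattice is a sequence of maximal chains in which consecutive chains differ in exactly one element. Each such change is a \emph{move}, and the \emph{length} of the gallery is its number of moves. Thus $d(\bx,\by)$ is the least length of a gallery from $\bx$ to $\by$ in $\NC(n)$.

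The first bound is standard in the theory of buildings. Fix a complete flag $X=(X_0,\dots,X_N)$ in a vector space of dimension $N$. The \emph{jump set} of a subspace $W$ is
\[
J(W)=\{i : W\cap X_i\neq W\cap X_{i-1}\}.
\]
We have $|J(W)|=\dim W$, and $W\subseteq W'$ implies $J(W)\subseteq J(W')$. So for any complete flag $Y$ there is a permutation $\pi_Y$ with $J(Y_k)=\{\pi_Y(1),\dots,\pi_Y(k)\}$ for all $k$. We define $\inv(X,Y)$ to be the number of inversions of $\pi_Y$.

Suppose that $v_1,\dots,v_N$ is a basis with $X_k=\langle v_1,\dots,v_k\rangle$ for all $k$. Then
\begin{equation}\label{eq:coordinate}
J\big(\langle v_s : s\in S\rangle\big)=S\qquad\text{for every }S\subseteq[N].
\end{equation}
Hence if $Y$ comes from a second ordering of this basis, then $\inv(X,Y)$ counts the pairs of vectors on which the two orderings disagree.

\begin{lem}\label{lem:flags}
Any gallery of flags from $X$ to $Y$ has length at least $\inv(X,Y)$. If equality holds and $X_k=Y_k$, then every flag of the gallery contains $X_k$.
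\end{lem}

\begin{proof}
A move from $Z$ to $Z'$ either leaves $\pi_Z$ unchanged or swaps two adjacent entries. Since $\pi_X$ is the identity, the bound follows.

If equality holds, then each move creates an inversion and none removes one. When $X_k=Y_k$, no value in $[k]$ is inverted with a larger value outside $[k]$ in $\pi_Y$. The same is then true in $\pi_Z$ for every flag $Z$ of the gallery. Thus $J(Z_k)=[k]$, which says that $\dim(Z_k\cap X_k)=k$.
\end{proof}

The second bound comes from modularity. Following Foldes and Woodroofe \cite{FW}, we call an element $m$ of a graded lattice \emph{rank modular} if $r(z\wedge m)+r(z\vee m)=r(z)+r(m)$ for all $z$. It is well known that $\NC(n)$ is supersolvable in the sense of Stanley \cite{Stanley}; see \cite{Hersh}. We need only the following explicit rank modular elements.

Let $m\in\NC(n)$ consist of the block $[1,a]$ and singletons. Given $z\in\NC(n)$, merge the $b$ blocks of $z$ that meet $[1,a]$. The result is noncrossing. Indeed, if a point of a merged block lay between two points of an unmerged block, then these two blocks would already cross in $z$. So the result is $z\vee m$, and it has rank $r(z)+b-1$. As $r(z\wedge m)=a-b$, the element $m$ is rank modular.

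Now let $1=a_0<a_1<\dots<a_s=n$, let $I_t=[a_{t-1},a_t]$, and put
\[
P=\NC(I_1)\times\dots\times\NC(I_s).
\]
For $z=(z_1,\dots,z_s)\in P$, let $\iota(z)$ be the partition of $[n]$ obtained by gluing the blocks of the $z_t$ at the shared points $a_t$. Gluing at a common endpoint of two intervals creates no crossing, so $\iota(z)\in\NC(n)$. We also have $V_{\iota(z)}=V_{z_1}\oplus\dots\oplus V_{z_s}$. Hence $\iota$ is an embedding that preserves order and rank, and we use it to regard $P$ as a subset of $\NC(n)$.

\begin{lem}\label{lem:retract}
Two maximal chains of $P$ have the same distance in $P$ as in $\NC(n)$.
\end{lem}

\begin{proof}
Every gallery in $P$ is a gallery in $\NC(n)$. For the other inequality we construct a retraction.

Let $m_t$ consist of the block $[1,a_t]$ and singletons. Restriction to $I_t$ is an isomorphism from the interval $[m_{t-1},m_t]$ to $\NC(I_t)$. Let $\rho_t(z)$ be the restriction of $(z\wedge m_t)\vee m_{t-1}$. As in the rank calculation of \cite[Section~4]{FW}, rank modularity of $m_{t-1}$ gives
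\[
r(\rho_t(z))=r\big((z\wedge m_t)\vee m_{t-1}\big)-r(m_{t-1})=r(z\wedge m_t)-r(z\wedge m_{t-1}).
\]
These differences sum to $r(z)$. Thus $\rho=(\rho_1,\dots,\rho_s)\colon\NC(n)\to P$ preserves both order and rank, and it follows from the definitions that $\rho\circ\iota$ is the identity. So $\rho$ takes maximal chains to maximal chains, and takes adjacent chains to chains that are adjacent or equal. Applying $\rho$ to a gallery and deleting repetitions gives a gallery in $P$ that is no longer.
\end{proof}

\section{Wiring diagrams with prescribed triples}\label{sec:wiring}

In this section, we set up the intermediate problem for our reduction. Similar completion problems for triple orientations are known to be NP-complete; see \cite{Knuth,Baier,BSS}. We give a direct proof for the version that we need.

A \emph{wiring diagram} on \emph{wires} $1,\dots,m$ is a sequence of swaps of adjacent entries that reverses the list $1,\dots,m$ and swaps each pair exactly once. We read lists from bottom to top, and say that two wires \emph{cross} when they are swapped. The three crossings of wires $i<j<k$ occur in one of two orders. We call the triple \emph{high} if the order is $jk,ik,ij$, and \emph{low} if it is $ij,ik,jk$. Inspecting the two cases gives:
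\begin{quote}
$(*)$ In a high triple, the middle wire $j$ passes above the crossing of the other two, while each of $i$ and $k$ passes below the crossing of the other two. In a low triple, all three relations are reversed.
\end{quote}
A \emph{constraint} is a triple $i<j<k$ together with a demand that it be high or that it be low.

\begin{lem}\label{lem:wiring}
It is NP-hard to decide whether a list of constraints is satisfied by some wiring diagram.
\end{lem}

\begin{proof}
We reduce from 3SAT. We may assume that each clause has exactly three occurrences of literals, no two of them complementary. Number the occurrences $1,2,3,\dots$ so that occurrence $a$ lies in clause $\kappa(a)=\lceil a/3\rceil$. A \emph{conflict} is a pair $a<b$ of complementary occurrences. For each conflict choose a rational number $\lambda_{ab}\in[\frac13,\frac23]$, in such a way that the numbers $\sigma_{ab}=\lambda_{ab}a+(1-\lambda_{ab})b$ are distinct non-integers.

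Each occurrence $a$ gets two wires $a^-$ and $a^+$, and each conflict gets one wire $w_{ab}$. We order the wires according to the numbers $a$ and $\sigma_{ab}$, with $a^-$ immediately below $a^+$. The constraints are as follows.
\begin{enumerate}
\item For each clause $a<b<c$, the triple $(a^-,b^+,c^-)$ is high and the triple $(a^+,b^-,c^+)$ is low.
\item For each conflict $a<b$, the triple $(a^+,w_{ab},b^+)$ is high and the triple $(a^-,w_{ab},b^-)$ is low.
\item Let $u$ and $v$ be wires of two different occurrences in one clause, and let $w$ be a wire of an occurrence in another clause. Then $w$ crosses both $u$ and $v$ before they cross each other.
\end{enumerate}
In (3), the wire $w$ is the least or the greatest of the three. The demand is that the triple be low in the first case and high in the second.

Suppose first that a wiring diagram satisfies the constraints. Since $a^-$ and $a^+$ start out adjacent, a third wire lies between them exactly when it has crossed just one of them. In particular, at the moment when $a^-$ and $a^+$ cross, every other wire has crossed both or neither. Call the occurrence $a$ \emph{late} if a wire of another occurrence in its clause crosses $a^-$ or $a^+$ before these two cross each other.

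Every clause has a late occurrence. Indeed, in the sequence
\[
(a^-,b^+,c^-),\quad(a^+,b^+,c^-),\quad(a^+,b^-,c^-),\quad(a^+,b^-,c^+)
\]
some high triple is followed by a low one. These two triples share two wires, and their remaining wires are $p^-$ and $p^+$ for some $p\in\{a,b,c\}$. In each of the three cases, $(*)$ shows that $p^-$ passes below the crossing of the shared wires and $p^+$ passes above it. At that moment $p^-$ and $p^+$ have not yet crossed, and the shared wires lie between them. So $p$ is late.

Next, let $a$ be late, and let $w$ be a wire of an occurrence in another clause. By (3), $w$ crosses one of $a^-,a^+$ before they cross each other, and hence it crosses both. So $w$ never lies between $a^-$ and $a^+$ after their crossing. Now for a conflict $a<b$, consider
\[
(a^+,w_{ab},b^+),\quad(a^-,w_{ab},b^+),\quad(a^-,w_{ab},b^-).
\]
If the middle triple is low, then by $(*)$ the wire $b^+$ at some moment lies above $a^+$ and below $a^-$. Thus $a$ is not late. If the middle triple is high, then $a^-$ at some moment lies above $b^+$ and below $b^-$, and $b$ is not late. Therefore no two late occurrences are complementary. Making all late occurrences true satisfies the formula.

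Conversely, suppose that the formula has a satisfying assignment, and choose one true occurrence in each clause. We will draw the wires as graphs of functions of $t\in\mathbb{R}$. Let
\[
L_a(t)=-\kappa(a)-at.
\]
The three lines of a clause meet at $t=0$, and the middle one is the average of the other two. If $a<b$ and $\delta=\kappa(b)-\kappa(a)\geq1$, then $\delta\leq b-a\leq5\delta$. So $L_a$ and $L_b$ meet at the time $-\delta/(b-a)\in[-1,-\frac15]$.

Define $g_a$ by the following table, interpolating linearly and keeping it constant outside $[-3,1]$.
\[
\begin{array}{l|rrrrrr}
t&-3&-2&-1/10&-1/20&1/20&1\\ \hline
g_a(t)\text{ for chosen }a&1&1&1&4&4&-1\\
g_a(t)\text{ for other }a&1&-3&-3&-1&-1&-1
\end{array}
\]
For a small $\eta>0$, draw $a^\pm$ as $L_a\pm\eta g_a$, and draw $w_{ab}$ as $\lambda_{ab}L_a+(1-\lambda_{ab})L_b$. Each $g_a$ changes sign exactly once, so $a^-$ and $a^+$ cross exactly once. Any other two curves are close to lines of different slopes. For small $\eta$ their difference is strictly monotone, so they cross exactly once, near the crossing of those lines. As $t\to-\infty$, the curves are in the required order. The crossing times found above show that (3) holds.

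Consider a clause $a<b<c$. Where $a^-$ and $c^-$ cross, their common height equals their average. So $b^+$ is higher than the crossing by $\eta\big(g_b+\frac12(g_a+g_c)\big)$, where the $g$'s are evaluated near $t=0$. In the same way, $b^-$ is lower than the crossing of $a^+$ and $c^+$ by this amount. One of the three values is $4$ and the other two are $-1$, so the amount is positive. Thus (1) holds.

Consider a conflict $a<b$. The crossing of $a^\pm$ with $b^\pm$ is higher than $w_{ab}$ by $\pm\eta\big(\lambda_{ab}g_a+(1-\lambda_{ab})g_b\big)$, where the $g$'s are evaluated in $[-2,-\frac1{10}]$. At most one of $a,b$ is chosen, so the expression in parentheses is at most $\frac23-1<0$. Thus (2) holds.

Finally, add a very small generic constant to each curve. This removes all triple points and preserves the strict inequalities above. Listing the crossings from left to right, with ties broken arbitrarily, gives the required wiring diagram.
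\end{proof}

\section{Reduction to Hurwitz distance}\label{sec:reduction}

In this section, we turn a list of constraints into a pair of maximal chains. We first give the construction, then estimate the distance in the satisfiable and unsatisfiable cases.

Fix $q\geq1$ constraints on $m$ wires and an integer $M\geq1$, and set $R=6q^2M$. Let $P$ be the product of the following factors:
\begin{itemize}
\item for each wire, $R$ copies of $\NC(2)$, which we call the \emph{rails} of that wire;
\item for each constraint, $M$ copies of $\NC(4)$, which we call the \emph{gadgets} of that constraint.
\end{itemize}
As in Section~\ref{sec:prelim}, we embed $P$ in $\NC(n)$, where $n=mR+3qM+1$.

The space $V_{\hat1}$ is the direct sum of the spaces of the factors. We choose a basis for it one factor at a time. A rail contributes one vector, which we identify with the rail. A gadget, with its points named $1,2,3,4$, contributes three vectors $\alpha,\beta,\gamma$ that depend on the type of its constraint:
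\[
\begin{array}{l|ccc}
&\alpha&\beta&\gamma\\ \hline
\text{high}&e_1-e_2&e_1-e_2+e_3-e_4&e_2-e_3\\
\text{low}&e_1-e_3&e_2-e_3&e_2-e_4
\end{array}
\]
The next table gives the noncrossing partition corresponding to each span, with a dash where there is none.
\[
\begin{array}{l|cccccc}
&\langle\alpha\rangle&\langle\beta\rangle&\langle\gamma\rangle&\langle\alpha,\beta\rangle&\langle\alpha,\gamma\rangle&\langle\beta,\gamma\rangle\\ \hline
\text{high}&12&-&23&12|34&123&14|23\\
\text{low}&13&23&24&123&-&234
\end{array}
\]
Call an ordering of the whole basis \emph{admissible} if $\beta$ is not the lowest of $\alpha,\beta,\gamma$ in any high gadget, and is not the highest of them in any low gadget. By the table, the spans of the initial segments of an admissible ordering form a maximal chain of $P$.

We divide the basis into \emph{bundles} $B_1,\dots,B_m$. The rails of wire $i$ go into $B_i$. For a gadget of a constraint on $i<j<k$, the vectors $\alpha,\beta,\gamma$ go into $B_i,B_j,B_k$ respectively. We order each bundle once and for all, subject to this rule:
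\begin{itemize}
\item in a high gadget, $\alpha$ and $\gamma$ lie above all rails of their bundles, and $\beta$ lies below all rails of its bundle;
\item in a low gadget, $\alpha$ and $\gamma$ lie below all rails of their bundles, and $\beta$ lies above all rails of its bundle.
\end{itemize}
Let $\bx$ be the chain given by the ordering $B_1,\dots,B_m$, and let $\by$ be the chain given by $B_m,\dots,B_1$. Each bundle keeps its internal order in both. These orderings are admissible, and \eqref{eq:coordinate} gives
\[
\inv(\bx,\by)=\ell,\qquad\text{where}\quad\ell=\sum_{i<j}|B_i|\,|B_j|.
\]

\begin{lem}\label{lem:yes}
If some wiring diagram satisfies the constraints, then $d(\bx,\by)=\ell$.
\end{lem}

\begin{proof}
Follow the diagram. When wires $i$ and $j$ cross, pass $B_i$ through $B_j$ by $|B_i|\,|B_j|$ swaps of adjacent vectors. The three vectors of a gadget are always in an order that its three wires take at some time in the diagram. The middle wire of a high triple is never the lowest of the three, and that of a low triple is never the highest. So every ordering that occurs is admissible, and we obtain a gallery of length $\ell$. No gallery is shorter, by Lemma~\ref{lem:flags}.
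\end{proof}

An arbitrary gallery need not come from orderings of our basis. The rails allow us to control it nonetheless.

\begin{lem}\label{lem:no}
If no wiring diagram satisfies the constraints, then $d(\bx,\by)\geq\ell+M^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:retract}, it is enough to consider a gallery from $\bx$ to $\by$ in $P$. Each cover relation, or \emph{step}, of a maximal chain in $P$ changes exactly one coordinate, and so belongs to one factor. A move alters two consecutive steps. If these belong to different factors, then they span a Boolean interval of rank $2$, and the move simply reverses their order. We call such a move an \emph{exchange} between the two factors. Every other move takes place within one gadget.

A rail has exactly one step in each chain. The \emph{view} of a rail in a gadget is the coordinate, in that gadget, of the chain element at the bottom of the rail's step. Three properties are immediate.
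\begin{itemize}
\item The view changes only at an exchange between the rail and the gadget, and then it moves up or down by one cover relation.
\item If one rail is below another, then its view is less than or equal to the view of the other.
\item Two rails whose steps are consecutive have the same view.
\end{itemize}

We now count exchanges. Two rails of different wires are in opposite orders in $\bx$ and $\by$, so they are exchanged at least once. For a rail and a gadget, the initial and final views are the spans of subsets $S$ and $S'$ of $\{\alpha,\beta,\gamma\}$. The symmetric difference of $S$ and $S'$ consists of those of the three vectors that are not in the bundle of the rail. Take jump sets with respect to the basis $\alpha,\beta,\gamma$. Each exchange changes the jump set of the view by one element. By \eqref{eq:coordinate}, the rail and the gadget are therefore exchanged at least $|S\mathbin{\triangle}S'|$ times.

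Call a pair of factors of either of these two kinds \emph{wasteful} if it is exchanged more often than its lower bound. Let $E$ be the number of wasteful pairs. The lower bounds sum to $\ell-\ell'$, where $\ell'$ counts the pairs of gadget vectors that lie in different bundles. Since $\ell'\leq\binom{3qM}{2}$, the gallery has length at least
\begin{equation}\label{eq:count}
\ell-\tfrac92q^2M^2+E.
\end{equation}

Select one rail for each wire and one gadget for each constraint. We claim that some two selected factors form a wasteful pair. Suppose not. Then every two selected rails are exchanged exactly once, so the selected rails trace out a wiring diagram. This diagram violates some constraint, say on $i<j<k$. Consider the views of the selected rails $i,j,k$ in the selected gadget of that constraint. Each of these rails is exchanged with the gadget exactly twice, so each view follows a path of length two in the Hasse diagram of $\NC(4)$. By our ordering of the bundles, the paths have the following endpoints.
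\[
\begin{array}{l|ccc}
&\text{rail }i&\text{rail }j&\text{rail }k\\ \hline
\text{high}&\hat0\ \to\ 14|23&12|34\ \to\ 14|23&12|34\ \to\ \hat0\\
\text{low}&13\ \to\ \hat1&13\ \to\ 24&\hat1\ \to\ 24
\end{array}
\]

Suppose that the constraint is high. The view of $i$ always lies in $[\hat0,14|23]$, that of $k$ always lies in $[\hat0,12|34]$, and that of $j$ is never $\hat0$. Just before $i$ and $k$ are exchanged they have the same view, which is $\hat0$ by \eqref{eq:failures}. As the constraint is violated, rail $j$ is then below them. So its view is also $\hat0$, a contradiction.

Suppose that the constraint is low. The view of $i$ always lies in $[13,\hat1]$, that of $k$ always lies in $[24,\hat1]$, and that of $j$ is never $\hat1$. Just before $i$ and $k$ are exchanged, their common view is $\hat1$ by \eqref{eq:failures}. Rail $j$ is then above them, and we again have a contradiction. This proves the claim.

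Now make the selection uniformly at random. A given pair of rails of different wires is selected with probability $1/R^2$, and a given rail and gadget are selected with probability $1/(RM)$. Since $R\geq M$, the claim gives $1\leq E/(RM)$. Thus $E\geq6q^2M^2$, and \eqref{eq:count} is at least $\ell+M^2$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:gap})]
Let $C=10mq^2$, so that $n\leq CM$, and take $M=C^{\lceil2/\varepsilon\rceil}$. For fixed $\varepsilon$, the chains $\bx$ and $\by$ can be written down in polynomial time. We have
\[
n^{2-\varepsilon}\leq C^2M^{2-\varepsilon}\leq M^2 .
\]
The result now follows from Lemmas~\ref{lem:wiring}, \ref{lem:yes} and~\ref{lem:no}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Hardness follows from Theorem~\ref{thm:gap} on taking $K=\inv(\bx,\by)$. By Theorem~\ref{thm:old}~(1), a shortest gallery has fewer than $n^2$ moves, and so is a certificate of polynomial size.
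\end{proof}

\section{Other Coxeter groups}\label{sec:types}

In this section, we transfer the result to types $B$ and $D$. Let $W$ be a finite real reflection group with Coxeter element $c$. Write $\ell_T(w)$ for the least number of reflections with product $w$. The \emph{absolute order} has $u\leq w$ when $\ell_T(u)+\ell_T(u^{-1}w)=\ell_T(w)$. Shortest reflection factorizations of $c$ correspond to maximal chains of the interval $[1,c]$, and a Hurwitz move changes one element of the chain.

Let $\Mov(w)$ be the image of $w-1$. We use the following facts, due to Carter \cite{Carter} and to Brady and Watt \cite{BW}.
\begin{itemize}
\item We have $\dim\Mov(w)=\ell_T(w)$, and the reflections in a shortest factorization of $w$ have their roots in $\Mov(w)$.
\item The map $w\mapsto\Mov(w)$ is injective and order-preserving on $[1,c]$.
\end{itemize}
It follows that a path in the Hurwitz graph of $W$ gives a gallery of flags of the same length.

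\begin{proof}[Proof (of Corollary~\ref{cor:BD})]
Let $W$ have type $B_n$ or $D_n$, with simple reflections $s_1,\dots,s_n$ of which the first $n-1$ generate $S_n$. Put $c'=s_1\cdots s_{n-1}$ and $c=c's_n$. All Coxeter elements of $W$ are conjugate, so this choice of $c$ loses nothing. The roots in $\Mov(c')$ are exactly the vectors $e_i-e_j$. Hence the interval $[1,c']$ is the same in $W$ as in $S_n$. It is thus $\NC(n)$, with $\Mov$ given by $z\mapsto V_z$.

Given vertices $\bx,\by$ of $H_n$, append $s_n$ to both factorizations. This does not change the inversion number $\ell$ of the two flags. A path of length $\ell$ in $H_n$ gives such a path for $W$. Conversely, by Lemma~\ref{lem:flags}, every chain on a path of length $\ell$ for $W$ contains $c'$, so the path comes from $H_n$. Therefore the distance for $W$ equals $\ell$ if and only if $d(\bx,\by)=\ell$. The latter is NP-hard to decide, by Theorem~\ref{thm:gap}.
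\end{proof}

\section{Questions}\label{sec:questions}

The gap in Theorem~\ref{thm:gap} is large, but in our instances it is a vanishing fraction of the distance itself. Our results therefore do not rule out good approximation in a relative sense, or with additive error a small multiple of $n^2$.

\begin{question}
For each fixed $\delta>0$, can Hurwitz distance be approximated in polynomial time with additive error $\delta n^2$? Can it be approximated within a factor of $1+\delta$?
\end{question}

A natural candidate for a coarser approximation is the inversion number.

\begin{question}
Is there an absolute constant $C$ such that $d(\bx,\by)\leq C\inv(\bx,\by)$ for all $n$ and all vertices $\bx,\by$ of $H_n$?
\end{question}

\end{document}
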